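\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\tcl}{cl}
\DeclareMathOperator{\tin}{int}
\DeclareMathOperator{\cut}{cut}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\es}{\varnothing}
\newcommand{\tr}{\vartriangleleft}
\newcommand{\utr}{\trianglelefteq}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}

\title[Bounded extended permutohedra]
{A short proof of the boundedness theorem for extended permutohedra}
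\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\be$ be a transitive relation on a finite set. By a theorem of
Santocanale and Wehrung, three properties of the extended permutohedron
$\Reg(\be)$ coincide: being a bounded homomorphic image of a free lattice,
being semidistributive, and being pseudocomplemented. They hold exactly when
each connected component of~$\be$ is antisymmetric or is the full relation on
two points. We give a short proof of this theorem, in which boundedness is
checked from its definition. It rests on two elementary facts:
\begin{itemize}
\item[---] if two open sets contain a pair~$p$ and their union contains no
subdivision of~$p$, then $p$ is interior to their intersection;
\item[---] under the condition on components, the pairs of~$\be$ can be listed
so that each one comes after all the steps of its subdivisions.
\end{itemize}
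The proof involves no join-irreducible elements, arrow relations, or
join-dependency, and it handles both kinds of components at once.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The permutations of a finite chain, ordered by inclusion of their inversion
sets, form a lattice called the \emph{permutohedron} (Guilbaud and
Rosenstiehl~\cite{GuRo}). This lattice is semidistributive (Duquenne and
Cherfouh~\cite{DuCh}), and it is even a bounded homomorphic image of a free
lattice (Caspard~\cite{Casp}).

An inversion set is a transitive subset of the strict ordering of the chain
whose complement is also transitive. Such \emph{clopen} sets have been studied
in arbitrary strict orderings (Pouzet \emph{et al.}~\cite{PRRZ}) and in full
relations (Hetyei and Krattenthaler~\cite{HeKr}). Santocanale and
Wehrung~\cite{SW1} unified the two settings by attaching to every transitive
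relation~$\be$ a lattice $\Reg(\be)$, the \emph{extended permutohedron}. Their
main theorem \cite[Theorem~7.8]{SW1} determines the finite~$\be$ for which
$\Reg(\be)$ is bounded, and shows that for all other finite~$\be$ it is not
even pseudocomplemented. The purpose of this paper is to give a simpler proof
of that result, which appears below as Theorem~\ref{T:Main}.

The difficult part is boundedness. The proof in~\cite{SW1} classifies the
join-irreducible elements and their lower covers, computes the arrow
relations, and deduces the join-dependency relation for antisymmetric~$\be$.
It then decomposes $\Reg(\be)$ as a direct product, inspects the two-point full
relation separately, and applies the characterization of finite bounded
lattices by the absence of join-dependency cycles. Two later results give
general criteria for boundedness. Santocanale and Wehrung~\cite{SW2} show that
it follows from semidistributivity for the regular closed sets of a finite
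closure space of \emph{semilattice type}. This leaves semidistributivity to be
proved, and it does not cover the two-point full relation. The criterion of
McConville \cite[Section~5]{McC} concerns lattices of clopen sets, whereas the
clopen subsets of a finite strict ordering need not form a lattice
(cf.~\cite[Theorem~4.3]{SW1}).

We shall not need any criterion, nor any of the steps just listed. Given a
homomorphism~$h$ from a finitely generated lattice onto $\Reg(\be)$, we show
directly that for each \emph{open} set~$\bu$ there is a least~$t$ with
$\bu\subseteq h(t)$ (Proposition~\ref{P:Least}). Working with all open sets,
rather than with elements of $\Reg(\be)$, allows an induction that adds one
pair at a time. Its only inputs about transitive relations are the two short
lemmas of Section~\ref{S:Subdiv}. The single result quoted without proof is
the textbook fact that bounded lattices are semidistributive, and it plays no
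part in the proof of boundedness. The longer analysis of~\cite{SW1} has other
uses, such as the description of congruences, which we do not pursue.

Several ingredients have precedents. Constructing a least preimage as a meet
of generators and of earlier least preimages, and then verifying it by
induction on terms, is the classical method of McKenzie~\cite{McK} and
J\'onsson (cf. Freese, Je\v{z}ek, and Nation \cite[Chapter~II]{FJN}). Pairs are
compared by means of their intervals in~\cite{SW1} and~\cite{McC}, and minimal
open sets containing a given point are a tool of~\cite{SW2}. The idea of
examining an open set near $(a,b)$ through its pairs $(a,c)$, used in
Lemma~\ref{L:Inter}, occurs in \cite[Lemma~5.5]{SW1}. Finally, the obstruction
to pseudocomplementation (Proposition~\ref{P:Cut}) is a slight variant of
\cite[Proposition~3.5]{SW1}.

\section{Basic concepts and notation}\label{S:Basic}

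A lattice~$L$ is a \emph{bounded homomorphic image of a free lattice}, or
briefly \emph{bounded}, if some homomorphism from a free lattice onto~$L$ has a
least and a largest element in each of its fibers. It is
\emph{semidistributive} if it satisfies the implication
\[
 x\wedge y=x\wedge z\ \Longrightarrow\ x\wedge y=x\wedge(y\vee z)
\]
together with its dual. Boundedness implies semidistributivity (cf. Freese,
Je\v{z}ek, and Nation \cite[Theorem~2.20]{FJN}). In a lattice with zero, a
\emph{pseudocomplement} of~$x$ is a largest~$y$ with $x\wedge y=0$, and the
lattice is \emph{pseudocomplemented} if each of its elements has one.

Throughout the paper, $\be$ is a transitive relation on a finite set~$E$. We
write $a\tr b$ for $(a,b)\in\be$, and $a\utr b$ for ``$a\tr b$ or $a=b$''. Note
that $a\tr a$ is allowed. The \emph{connected components} are the classes of
the equivalence relation on~$E$ generated by~$\be$. A component is
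\emph{antisymmetric} if the restriction of~$\utr$ to it is antisymmetric.

\begin{definition}\label{D:Almost}
The relation~$\be$ is \emph{almost antisymmetric} if each connected component
is either antisymmetric or a two-element set $\set{a,b}$ with $a\tr b\tr a$.
Equivalently, every component with at least three elements is antisymmetric.
\end{definition}

\section{Regular closed sets and cuts}\label{S:Reg}

A subset $\bx\subseteq\be$ is \emph{closed} if it is transitive, and
\emph{open} if $\be\setminus\bx$ is closed. Thus $\bx$ is open if{f}
\begin{equation}\label{Eq:Open}
 a\tr c\tr b\ \text{ and }\ (a,b)\in\bx
 \quad\Longrightarrow\quad
 (a,c)\in\bx\ \text{ or }\ (c,b)\in\bx\,.
\end{equation}
Unions of open sets are open. We write $\tcl(\bx)$ for the transitive closure
of~$\bx$, and $\tin(\bx)=\be\setminus\tcl(\be\setminus\bx)$ for its
\emph{interior}, that is, its largest open subset. The set~$\bx$ is
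\emph{regular closed} if $\bx=\tcl\tin(\bx)$, and $\Reg(\be)$ denotes the set of
all regular closed sets, ordered by inclusion. The closure of any open
set~$\bu$ is regular closed, because
$\bu\subseteq\tin\tcl(\bu)\subseteq\tcl(\bu)$. We recall the lattice structure
from \cite[Section~3]{SW1}.

\begin{lemma}\label{L:Lattice}
The poset $\Reg(\be)$ is a lattice with bounds $\es$ and~$\be$, in which
\[
 \bx\vee\by=\tcl\bigl(\tin(\bx)\cup\tin(\by)\bigr)\,,\qquad
 \bx\wedge\by=\tcl\tin(\bx\cap\by)\,.
\]
The map $\bx\mapsto\bx^\perp=\tcl(\be\setminus\bx)$ is an order-reversing
involution of $\Reg(\be)$.
\end{lemma}

\begin{proof}
All three expressions are closures of open sets. The first is the least closed
set containing $\bx$ and~$\by$. The second lies in $\bx\cap\by$ and contains
$\bz=\tcl\tin(\bz)$ for each regular closed $\bz\subseteq\bx\cap\by$. The
map~$\perp$ reverses inclusion, and $\bx^{\perp\perp}=\tcl\tin(\bx)=\bx$.
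\end{proof}

For $A\subseteq E$, set $\cut A=\setm{(a,b)\in\be}{a\in A,\ b\notin A}$. This
set is closed, as no two of its pairs can be composed. It also
satisfies~\eqref{Eq:Open}, as $c$ is either outside or inside~$A$. Hence
$\cut A\in\Reg(\be)$.

\begin{proposition}\label{P:Cut}
If $\Reg(\be)$ is pseudocomplemented, then $\be$ is almost antisymmetric.
\end{proposition}

\begin{proof}
Otherwise there are distinct $a_0$, $a_1$ with $a_0\tr a_1\tr a_0$ such that
$A=\set{a_0,a_1}$ is not a whole component. So some pair of~$\be$ has exactly
one end in~$A$. Reversing all pairs does not change $\Reg(\be)$ up to
isomorphism, thus we may assume that $\cut A\neq\es$.

Let $i\in\set{0,1}$. Each member of $\cut A\cap\cut\set{a_i}$ has the form
$(a_i,b)$ with $b\notin A$. Then $a_i\tr a_{1-i}\tr b$, and neither
$(a_i,a_{1-i})$ nor $(a_{1-i},b)$ has that form. By~\eqref{Eq:Open}, the
intersection has empty interior, so $\cut A\wedge\cut\set{a_i}=\es$. The
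pseudocomplement of $\cut A$ therefore contains
$\cut\set{a_0}\cup\cut\set{a_1}$, which contains $\cut A$. This forces
$\cut A=\es$, a contradiction.
\end{proof}

\section{Subdivisions and open sets}\label{S:Subdiv}

\begin{definition}\label{D:Subdiv}
A \emph{subdivision} of a pair $(a,b)\in\be$, where possibly $a=b$, is a set
\[
 \set{(c_0,c_1),(c_1,c_2),\dots,(c_{k-1},c_k)}\subseteq\be
\]
with $k\geq2$, $c_0=a$, and $c_k=b$, whose \emph{inner points}
$c_1,\dots,c_{k-1}$ are distinct and lie outside $\set{a,b}$. Its members are
called its \emph{steps}.
\end{definition}

By taking a shortest nonempty path in~$\bx$ between the ends of~$p$, we see
that for all $p\in\be$ and $\bx\subseteq\be$,
\begin{equation}\label{Eq:Closure}
 p\in\tcl(\bx)\quad\Longleftrightarrow\quad
 p\in\bx\ \text{ or }\ \bx\text{ contains a subdivision of }p\,.
\end{equation}

An intersection of two open sets need not be open. The following substitute,
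which requires no assumption on~$\be$, is the key to the proof.

\begin{lemma}\label{L:Inter}
Let $\bu$ and $\bv$ be open and let $p\in\bu\cap\bv$. If $\bu\cup\bv$ contains
no subdivision of~$p$, then $p\in\tin(\bu\cap\bv)$.
\end{lemma}

\begin{proof}
Write $p=(a,b)$. By~\eqref{Eq:Closure}, applied to
$\be\setminus(\bu\cap\bv)$, it suffices to show that each subdivision
$a=c_0\tr\cdots\tr c_k=b$ has a step in $\bu\cap\bv$.

For $0<i<k$, each of $\bu$, $\bv$ contains one of the pairs $(a,c_i)$,
$(c_i,b)$, while $\bu\cup\bv$ does not contain both. Hence $(a,c_i)\in\bu$
if{f} $(a,c_i)\in\bv$. Now take the least $j\geq1$ with
$(a,c_j)\in\bu\cap\bv$; it exists because $(a,c_k)=p$. If $j=1$, this pair is
a step. If $j>1$, then $(a,c_{j-1})$ is in neither $\bu$ nor~$\bv$, so
$(c_{j-1},c_j)$ is in both by~\eqref{Eq:Open}.
\end{proof}

The condition on components enters the proof of boundedness only through the
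next lemma.

\begin{lemma}\label{L:List}
If $\be$ is almost antisymmetric, then its pairs can be listed as
$p_1,\dots,p_N$ in such a way that, setting $\be_n=\set{p_1,\dots,p_n}$,
\begin{enumerate}
\item[(a)] every subdivision of $p_n$ is contained in $\be_{n-1}$;
\item[(b)] $\bu\cap\be_n$ is open, for each open set~$\bu$ and each~$n$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the pairs $(a,b)$ by nondecreasing size of the set
\[
 M(a,b)=\setm{m\in E\setminus\set{a,b}}{a\tr m\tr b}\,.
\]
Let $(c,d)$ be a step of a subdivision of $(a,b)$. If $m\in M(c,d)$, then $c$,
$m$, $d$ are three distinct elements of one component, which is therefore
antisymmetric; so $a\utr c\tr m\tr d\utr b$ yields $m\in M(a,b)$. Moreover, one
of $c$, $d$ is an inner point, and it lies in $M(a,b)\setminus M(c,d)$. Hence
$M(c,d)\subsetneq M(a,b)$, which proves~(a).

Condition~\eqref{Eq:Open} is trivial for $c\in\set{a,b}$, and otherwise
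$\set{(a,c),(c,b)}$ is a subdivision of $(a,b)$. Thus (b) follows from~(a).
\end{proof}

\section{Bounded extended permutohedra}\label{S:Bounded}

\begin{proposition}\label{P:Least}
Suppose that $\be$ is almost antisymmetric. Let $F$ be a lattice generated by a
finite set~$X$ and let $h\colon F\to\Reg(\be)$ be a surjective homomorphism.
Then, for every open set~$\bu$, the set
\[
 F(\bu)=\setm{t\in F}{\bu\subseteq h(t)}
\]
has a least element $\beta(\bu)$.
\end{proposition}

\begin{proof}
The set $F(\bu)$ is a filter containing the top element $\bigvee X$ of~$F$.
Indeed, it is an upper set, and an open subset of $h(t_0)\cap h(t_1)$ is
contained in $h(t_0)\wedge h(t_1)$ by Lemma~\ref{L:Lattice}.

With the notation of Lemma~\ref{L:List}, we prove by induction on~$n$ that
$\beta(\bu)$ exists for all open $\bu\subseteq\be_n$. For $n=0$, take
$\beta(\es)=\bigwedge X$. Let $n>0$; we may assume that $\bu$ contains $p=p_n$.
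Choose a minimal open set~$\bu'$ with $p\in\bu'\subseteq\bu$. Then
$\bu=\bu'\cup(\bu\cap\be_{n-1})$, so if $\beta(\bu')$ exists, we can take
$\beta(\bu)=\beta(\bu')\vee\beta(\bu\cap\be_{n-1})$. Hence we may assume that
\emph{$\bu$ is minimal among the open sets containing~$p$}.

Consider the finite set
\[
 S=X\cup\setm{\beta(\bw)}{\bw\subseteq\be_{n-1}\text{ is open}}\,,
\]
and let $s$ be the meet of $S\cap F(\bu)$, an empty meet being the top
element. Then $s\in F(\bu)$. To see that $s$ is least, we must prove that every
$t\in F$ satisfies
\begin{equation}\label{Eq:Goal}
 t\in F(\bu)\ \Longrightarrow\ s\leq t\,.
\end{equation}
This holds for $t\in X$, and it passes from $t_0$ and~$t_1$ to $t_0\wedge t_1$
because $F(\bu)$ is an upper set. It remains to treat joins.

So let $t_0$ and~$t_1$ satisfy~\eqref{Eq:Goal} and let
$t=t_0\vee t_1\in F(\bu)$. Set
\[
 \bv_i=\tin(h(t_i))\quad(i=0,1)\,,\qquad
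 \bw=(\bu\cup\bv_0\cup\bv_1)\cap\be_{n-1}\,.
\]
The set $\bw$ is open by Lemma~\ref{L:List}(b), and $\bw\subseteq h(t)$, so
$\beta(\bw)\leq t$.

\smallskip
\noindent\emph{Case 1: $\bw$ contains a subdivision of~$p$.} Then
$\bu\subseteq\bw\cup\set{p}\subseteq\tcl(\bw)\subseteq h(\beta(\bw))$. Hence
$\beta(\bw)\in S\cap F(\bu)$, and $s\leq\beta(\bw)\leq t$.

\smallskip
\noindent\emph{Case 2: $\bw$ contains no subdivision of~$p$.} By
Lemma~\ref{L:List}(a), neither does $\bu\cup\bv_0\cup\bv_1$. As
$p\in h(t)=\tcl(\bv_0\cup\bv_1)$, it follows from~\eqref{Eq:Closure} that
$p\in\bv_i$ for some~$i$. Lemma~\ref{L:Inter} gives
$p\in\tin(\bu\cap\bv_i)$, so the minimality of~$\bu$ yields
$\bu\subseteq\bv_i\subseteq h(t_i)$. Hence $s\leq t_i\leq t$.
\end{proof}

We can now prove the theorem of Santocanale and Wehrung
\cite[Theorem~7.8]{SW1}.

\begin{theorem}\label{T:Main}
For every transitive relation~$\be$ on a finite set, the following conditions
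are equivalent:
\begin{enumerate}
\item[(i)] $\Reg(\be)$ is a bounded homomorphic image of a free lattice;
\item[(ii)] $\Reg(\be)$ is semidistributive;
\item[(iii)] $\Reg(\be)$ is pseudocomplemented;
\item[(iv)] each connected component is either antisymmetric or a two-element
set $\set{a,b}$ with $(a,b),(b,a)\in\be$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is the general fact recalled in Section~\ref{S:Basic}.

(ii)$\Rightarrow$(iii). For each~$\bx$, the finite nonempty set
$\setm{\by}{\bx\wedge\by=\es}$ is closed under joins, so it has a largest
element.

(iii)$\Rightarrow$(iv) is Proposition~\ref{P:Cut}.

(iv)$\Rightarrow$(i). Let $F$ be the free lattice on the finite set $\Reg(\be)$
and let $h\colon F\to\Reg(\be)$ be the canonical surjection. Let
$\bx\in\Reg(\be)$. As $\bx=\tcl\tin(\bx)$, we have
$F(\tin(\bx))=\setm{t\in F}{\bx\subseteq h(t)}$, and by
Proposition~\ref{P:Least} this set has a least element~$s$. Every~$t$ in the
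nonempty fiber $h^{-1}\set{\bx}$ satisfies $s\leq t$, whence
$\bx\subseteq h(s)\subseteq h(t)=\bx$. So $s$ is the least element of that
fiber.

By Lemma~\ref{L:Lattice}, the map $t\mapsto h(t)^\perp$ is a homomorphism from
the dual lattice of~$F$ onto $\Reg(\be)$, with the same fibers as~$h$. Applied
to this map, the same argument shows that each fiber of~$h$ also has a largest
element.
\end{proof}

\end{document}
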